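\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{Distinct Eigenvalues of Distance-$j$ Hamming Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract---}Let $H(d,q,j)$ be the graph on the words of length $d$ over an alphabet of size $q$ in which two words are adjacent when their Hamming distance is $j$. Brouwer, Cioab\u{a}, Ihringer and McGinnis conjectured that if this graph is connected, then it has more than $d/2$ distinct eigenvalues. We prove the conjecture for all $d$ when $q\geqslant21$, and for all $q$ when $d$ exceeds an absolute constant. This leaves finitely many triples $(d,q,j)$, which we do not decide. For large $d$ we obtain more than was conjectured. Outside two explicit families, a connected $H(d,q,j)$ has $(1-o(1))d$ distinct eigenvalues, uniformly in $q$ and $j$, and for fixed $q$ it has $d-O(d^{3/4}\log^4d)$ of them. We also show that, with two obvious exceptions, a Krawtchouk polynomial takes each value at only $O(\log d)$ integers. The proofs attach a polynomial to each character, expand it by deleting coordinates, and compare the resulting terms $p$-adically.

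\section{Introduction}

For integers $q\geqslant2$ and $d\geqslant1$, let $\mathbf{H}=(\Z/q\Z)^d$. The \textit{Hamming weight} $\wt(\beta)$ of $\beta\in\mathbf{H}$ is the number of its nonzero coordinates. A character $\alpha\in\hat{\mathbf{H}}$ is a $d$-tuple of characters of $\Z/q\Z$, and $\wt(\alpha)$ is the number of nontrivial ones among them.

For $1\leqslant j\leqslant d$, the \textit{distance-$j$ Hamming graph} $H(d,q,j)$ has vertex set $\mathbf{H}$, with $\beta$ adjacent to $\gamma$ if $\wt(\beta-\gamma)=j$. The characters form a basis of eigenvectors. The eigenvalue of $\alpha$ depends only on $i=\wt(\alpha)$, and it is the \textit{Krawtchouk number}
\begin{equation}
\sum_{\wt(\beta)=j}\alpha(\beta)=\sum_{h=0}^{j}(-1)^h(q-1)^{j-h}\binom{i}{h}\binom{d-i}{j-h}
\end{equation}
(see \cite{Del}). So there are at most $d+1$ distinct eigenvalues.

\begin{notation}
Let $\nu(d,q,j)$ denote the number of distinct eigenvalues of $H(d,q,j)$.
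\end{notation}

This number is the dimension of the algebra generated by the $j$-th relation of the Hamming scheme. It can be far below $d+1$. Brouwer, Cioab\u{a}, Ihringer and McGinnis \cite{BCIM} list several systematic equalities among the numbers (1.1), and they propose the following.

\begin{conjecture}
If $H(d,q,j)$ is connected, then $\nu(d,q,j)>d/2$.
\end{conjecture}

The right side of (1.1) is a polynomial of degree $j$ in $i$. Hence $\nu(d,q,j)\geqslant(d+1)/j$, which settles $j\leqslant2$. The polynomial is also monotone up to its first zero, which suffices when $j/d$ is small. Its zeros have been used in \cite{XKH2} to prove that certain partitions are not reflexive. When $j$ is comparable with $d$, however, the polynomial can oscillate over most of the range, and we know of no earlier lower bound linear in $d$ that covers all $j$. Recent work on these graphs, such as \cite{NKZ}, concerns the smallest eigenvalue. The integers at which (1.1) vanishes have been studied in \cite{CS,KL}.

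In this paper, we prove Conjecture 1.1 whenever $q\geqslant21$ or $d\geqslant d_0$, where $d_0$ is an absolute constant. We also determine $\nu(d,q,j)$ asymptotically for connected graphs. The finitely many cases with $q\leqslant20$ and $d<d_0$ are not settled here.

Our approach resembles the method by which Xu, Kan and Han \cite{XKH} classified the Fourier-reflexive poset partitions. They collect the sums of a character $\alpha$ over all weight classes in one polynomial $F(\alpha)$. Deleting a maximal coordinate expresses the difference of two neighbouring polynomials through a polynomial of the same kind \cite[Proposition 3.1]{XKH}. The lowest term of this difference separates the two, and so a chain of supports yields many distinct polynomials \cite[Theorems 3.4 and 3.5]{XKH}. In Conjecture 1.1 only one coefficient of $F(\alpha)$ is visible, so the lowest power of the variable is of no use. But each deletion also produces a factor $q$, and we let the lowest power of a prime $p\mid q$ do the separating.

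In Section 2, we study $\nu(d,q,j)$ through $F(\alpha)$. Section 2.1 records the deletion identity and its consequences. In Section 2.2, we find a long decreasing chain of eigenvalues, which proves the conjecture for $q\geqslant21$ (Theorem 2.1). Section 2.3 treats two families with many repeated eigenvalues (Proposition 2.1). In Section 2.4, we state a logarithmic bound on the repetitions of one value (Theorem 2.2), the asymptotic formula (Theorem 2.3) and the result on Conjecture 1.1 (Theorem 2.4).

In Section 3, we carry out the $p$-adic comparison. Section 3.1 bounds the number of solutions of an equation by the valuation of its lowest term. In Section 3.2, we show that a line contains few pairs of indices with equal eigenvalues (Proposition 3.1). In Section 3.3, we cover almost all such pairs by few lines (Theorem 3.1). Theorems 2.2--2.4 are proved in Section 3.4.

Two classical tools enter Section 3. Counting $p$-adic solutions by a dominant term goes back to Strassmann \cite{Str}. Forcing nearby integer points onto a line is the argument of Jarn\'{\i}k \cite{Jar}, which was developed into the determinant method by Bombieri and Pila \cite{BP} and, $p$-adically, by Heath-Brown \cite{HB}.

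\section{The number $\nu(d,q,j)$}

For $a,b\in\Z$, we write $[a,b]$ for the set of integers $i$ with $a\leqslant i\leqslant b$. We always assume $j\in[1,d]$, and we put $r=q-1$.

\begin{notation}
For $\alpha\in\hat{\mathbf{H}}$, let $F(\alpha)=\sum_{\beta\in\mathbf{H}}\alpha(\beta)z^{\wt(\beta)}$. For $n\in\Z$, define polynomials $K_{n,h}\in\Q[x]$ by the power series
$$F_n(x)=(1-z)^x(1+rz)^{n-x}=\sum_{h\geqslant0}K_{n,h}(x)z^h.$$
We abbreviate $K_{d,j}$ to $K$.
\end{notation}

\subsection{The polynomial $F(\alpha)$}

The sum defining $F(\alpha)$ factors over the coordinates. A trivial coordinate of $\alpha$ contributes $1+rz$, and a nontrivial one contributes $1-z$. Thus $F(\alpha)=F_d(\wt(\alpha))$, and
$$\nu(d,q,j)=|\{K(i)\mid i\in[0,d]\}|.$$
Note that each $K_{n,h}$ maps $\Z$ into $\Z$.

The identities of this subsection are classical. The first is the deletion identity of \cite{XKH} for an anti-chain.

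\begin{lemma}
We have
\begin{gather}
F_n(x)-F_n(x+1)=qzF_{n-1}(x),\\
K(x)=\sum_{h=0}^{j}(-q)^hr^{j-h}\binom{d-h}{j-h}\binom{x}{h},\\
r(d-x)K(x+1)+xK(x-1)=\big(r(d-x)+x-qj\big)K(x).
\end{gather}
\end{lemma}

\begin{proof}
(2.1) follows from $(1+rz)-(1-z)=qz$. Iterating it, the $h$-th forward difference of $F_d(x)$ at $x=0$ is $(-qz)^h(1+rz)^{d-h}$. Newton's interpolation formula now gives (2.2). Differentiating in $z$ and using (2.1), we get
$$qz\,\partial_zF_d(x)=r(d-x)\big(F_d(x)-F_d(x+1)\big)-x\big(F_d(x-1)-F_d(x)\big).$$
The coefficient of $z^j$ in this identity is (2.3).
\end{proof}

For $q=2$ we need to delete two coordinates at a time.

\begin{lemma}
Let $q=2$, $\delta=d-2j$ and $\Delta(x)=K(x+2)-K(x)$. Then $\Delta=-4K_{d-2,j-1}$, and for $i\in[0,d]$ and $\epsilon\in\{0,1\}$ we have
\begin{gather}
K(d-x)=(-1)^jK(x),\qquad K_{d,d-j}(i)=(-1)^iK(i),\\
K(2t+\epsilon)=\sum_{h=0}^{j}(-4)^hK_{d-2h,j-h}(\epsilon)\binom{t}{h},\\
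(d-x)(d-x-1)\Delta(x)-x(x-1)\Delta(x-2)+(d^2-\delta^2)K(x)=0.
\end{gather}
\end{lemma}

\begin{proof}
We have $F_n(x)-F_n(x+2)=4zF_{n-2}(x)$. This gives the formula for $\Delta$ and, by Newton's formula, (2.5). The substitutions $z\mapsto-z$ and $z\mapsto1/z$ give (2.4). Finally, (2.3) reads $\delta K(x)=(d-x)K(x+1)+xK(x-1)$, and applying it twice gives (2.6).
\end{proof}

\subsection{Establishing Conjecture 1.1 with an additional assumption}

For large $q$, most of the eigenvalues lie on one chain that decreases in absolute value.

\begin{theorem}
If $q\geqslant3$, then $\nu(d,q,j)>c(q)d$, where
$$c(q)=\frac{r-\sqrt r}{r+1}-\frac{\sqrt r}{r-1}.$$
In particular, Conjecture 1.1 holds for $q\geqslant21$.
\end{theorem}

\begin{proof}
Put $x_t=K(t)$, $a_t=r(d-t)$ and $b_t=a_t+t-qj$. By (2.3),
$$a_tx_{t+1}+tx_{t-1}=b_tx_t\qquad(t\in[0,d]).$$
The sequence $b_t$ decreases by $r-1$ at each step. We have $x_0>0$ and $x_d=(-1)^j\binom dj\neq0$. By the recurrence, no two consecutive terms of $x_0,\dots,x_d$ vanish. We make three observations.

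$(i)$ If $t\in[0,d-1]$ and $b_t\geqslant\sqrt r\,d$, then $0<x_t/\sqrt r\leqslant x_{t+1}<x_t$. Indeed, by induction on $t$,
$$a_tx_{t+1}\geqslant\sqrt r\,(d-t)x_t\quad\text{and}\quad a_t(x_t-x_{t+1})=t(x_{t-1}-x_t)+qjx_t>0.$$

$(ii)$ If $t\in[1,d]$ and $b_t\leqslant-\sqrt r\,d$, then $0<\sqrt r\,|x_t|\leqslant|x_{t-1}|$. Indeed, by downward induction from $t=d$,
$$t|x_{t-1}|\geqslant\sqrt r\,d|x_t|-\sqrt r\,(d-t)|x_t|=\sqrt r\,t|x_t|.$$

$(iii)$ Let $t^*=(r-\sqrt r)d/q$. If $1\leqslant t\leqslant t^*$, then
\begin{equation}
|x_{t+1}|<\max(|x_t|,|x_{t-1}|).
\end{equation}
When $|b_t|\geqslant\sqrt r\,d$, this follows from $(i)$, or from $(ii)$ applied to $t+1$. Otherwise $|b_t|+t<\sqrt r\,d+t\leqslant a_t$, and it follows from the recurrence.

Let $T=\lfloor t^*\rfloor+1\leqslant d$, and call $t\in[0,T-1]$ a \textit{descent} if $|x_t|>|x_{t+1}|$. By (2.7), a descent $t$ satisfies $|x_t|>|x_s|$ for all $s\in[t+1,T]$. So the descents, together with $T$, give distinct eigenvalues.

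Let $k$ be the number of $t\in[0,T-1]$ that are not descents. By (2.7), no two of them are consecutive. By $(i)$ and $(ii)$, each of them satisfies $b_t<\sqrt r\,d$ and $b_{t+1}>-\sqrt r\,d$. These conditions confine $t$ to an open interval of length $\ell-1$, where $\ell=2\sqrt r\,d/(r-1)$. Hence $k<(\ell+1)/2$, and
$$\nu(d,q,j)\geqslant T+1-k>t^*-\ell/2=c(q)d.$$
Finally, $1-c(q)=\frac{1+\sqrt r}{r+1}+\frac{\sqrt r}{r-1}$ decreases to $0$ as $q$ grows, and $c(21)>0.504$.
\end{proof}

\subsection{Two exceptional families}

\begin{definition}
The triple $(d,q,j)$ is exceptional if $j=2$, or if $q=2$ and $|d-2j|\leqslant1$.
\end{definition}

For $q=2$, edges preserve the parity of the weight when $j$ is even, and they form a perfect matching when $j=d$. So if $H(d,2,j)$ is connected, then $j$ is odd, and either $j<d$ or $d=1$.

The repetitions in the exceptional cases are known (see \cite{BCIM}). We count them for completeness.

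\begin{proposition}
{\bf(1)} We have $\nu(d,q,2)\geqslant(d+1)/2$. More precisely, $\nu(d,q,2)=(1-1/q)d+O(1)$ if $q\mid2(d-1)$, and $\nu(d,q,2)=d+1$ otherwise.

{\bf(2)} If $j$ is odd, $|d-2j|\leqslant1$ and $n=\lceil d/2\rceil$, then $n+1\leqslant\nu(d,2,j)\leqslant n+3$.
\end{proposition}

\begin{proof}
(1) By (2.2), for $x\neq y$ we have $K(x)=K(y)$ if and only if $x+y=1+2r(d-1)/q$. This number is at least $d$, and the assertions follow.

(2) By (2.3), $K_{2n,n}$ vanishes at the odd points of $[0,2n]$, and
$$(2n-2t-1)K_{2n,n}(2t+2)=-(2t+1)K_{2n,n}(2t).$$
So the numbers $|K_{2n,n}(2t)|$ with $t\in[0,\lfloor n/2\rfloor]$ are positive and strictly decreasing. By (2.4), they are all the nonzero absolute values of $K_{2n,n}$ on $[0,2n]$.

If $d=2n-1$, then $K_{2n,n}=K_{d,n}+K_{d,n-1}$. By (2.4), $K_{2n,n}(i)=2K(i)$ for even $i\in[0,d]$, and the odd points give no further absolute values of $K$.

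Thus, for either parity of $d$, the function $|K|$ has exactly $\lfloor n/2\rfloor+1$ nonzero values on $[0,d]$. Since $j$ is odd, (2.4) shows that each occurs with both signs.
\end{proof}

\subsection{Establishing Conjecture 1.1 for large $d$}

The next three theorems are proved in Section 3.4. The first limits how often a single value can occur.

\begin{theorem}
Let $c\in\Z$. If $q\geqslant3$, then $K(x)=c$ has at most $2+2\log_3d$ integer solutions. If $q=2$ and $j\notin\{d/2,d\}$, then it has at most $4+3\log_2d$.
\end{theorem}

With $c=0$, this bounds the number of integral zeros of a Krawtchouk polynomial. It also gives $\nu(d,q,j)\gg d/\log d$ for the same parameters. The second theorem says that, outside the exceptional families, almost no value is repeated.

\begin{theorem}
Suppose that $H(d,q,j)$ is connected and $(d,q,j)$ is not exceptional.

{\bf(1)} There is an effectively computable constant $C_q$, depending only on $q$, such that
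$$d-C_q\,d^{3/4}(\log d)^4\leqslant\nu(d,q,j)\leqslant d+1.$$

{\bf(2)} For every $\varepsilon>0$ there is $d(\varepsilon)$, independent of $q$ and $j$, such that $\nu(d,q,j)>(1-\varepsilon)d$ whenever $d\geqslant d(\varepsilon)$.
\end{theorem}

\begin{theorem}
There is an effectively computable absolute constant $d_0$ such that Conjecture 1.1 holds whenever $d\geqslant d_0$ or $q\geqslant21$. In particular, it holds for all but finitely many triples $(d,q,j)$.
\end{theorem}

\begin{remark}
By Proposition 2.1, neither exceptional family can be dropped from Theorem 2.3. We have not computed $d_0$, and the value that our proof would give is far too large for the remaining cases to be checked directly.
\end{remark}

\section{Comparing the values of $K$ $p$-adically}

If $q\geqslant3$, choose a prime $p$ such that the exact power $p^e$ of $p$ dividing $q$ is at least $3$. If $q=2$, put $p=2$ and $e=2$, and assume $j\notin\{d/2,d\}$. Let $\Z_p$ be the ring of $p$-adic integers, and let $v$ be the valuation on $\overline{\Q}_p$ with $v(p)=1$. In all cases $1/(p-1)\leqslant e/2$, so
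\begin{equation}
v(p^{eh}/h!)\geqslant eh/2\qquad(h\geqslant0).
\end{equation}
We also use Kummer's bound $v\big(\binom nh\big)\leqslant\log_pd$ for $0\leqslant h\leqslant n\leqslant d$.

\begin{notation}
For $f\in\Q_p[t]$, let $f_{(h)}$ be the coefficient of $t^h$, and let $w(f)=\min_hv(f_{(h)})$. For $f\neq0$, let $N(f)$ be the number of roots $\xi\in\overline{\Q}_p$ of $f$ with $v(\xi)\geqslant0$, counted with multiplicity. Put
$$\mathcal{A}=\{f\in\Q_p[t]\mid v(f_{(h)})\geqslant eh/2\text{ for all }h\geqslant0\}.$$
\end{notation}

We recall three consequences of Gauss's lemma and the Newton polygon (see \cite[Chapter IV]{Kob}). First, $w(fg)=w(f)+w(g)$. Second, $N(f)$ is the largest $h$ with $v(f_{(h)})=w(f)$. Third, for $t\in\Z_p$,
\begin{equation}
v(f(t))=w(f)+\sum_{\xi}v(t-\xi),
\end{equation}
where $\xi$ runs over the $N(f)$ roots just described.

\subsection{Some basic properties of the branches}

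\begin{lemma}
The set $\mathcal{A}$ is a $\Z_p$-submodule of $\Z_p[t]$. It is closed under differentiation and under the substitutions $t\mapsto at+b$ with $a,b\in\Z_p$. If $0\neq f\in\mathcal{A}$, then $N(f)\leqslant2w(f)/e$.
\end{lemma}

\begin{proof}
The coefficient of $t^h$ in $f'$ or in $f(at+b)$ is a $\Z_p$-linear combination of the $f_{(l)}$ with $l\geqslant h$. This gives the closure properties. For $h=N(f)$ we have $eh/2\leqslant v(f_{(h)})=w(f)$.
\end{proof}

\begin{definition}
If $q\geqslant3$, there is one cell, $\Z_p$, with parameter $t=x$ and branch $K(t)$. If $q=2$, there are two cells $\epsilon+2\Z_2$, $\epsilon\in\{0,1\}$, with parameter $t=(x-\epsilon)/2$ and branch $K(2t+\epsilon)$.
\end{definition}

Suppose $q=2$ and $0\leqslant h\leqslant\min(j,d-j)$. Then
$$K_{d-2h,j-h}(0)=\binom{d-2h}{j-h},\qquad K_{d-2h,j-h}(1)=\frac{d-2j}{d-2h}\binom{d-2h}{j-h}.$$
Since $d\neq2j$, we obtain
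\begin{equation}
v\big(K_{d-2h,j-h}(\epsilon)\big)\leqslant(1+\epsilon)\log_2d.
\end{equation}

\begin{lemma}
Every branch $f$ belongs to $\mathcal{A}$. For every $c\in\Z_p$,
$$w(f-c)\leqslant v(f(1)-f(0))\leqslant
\begin{cases}
e+\log_pd,&q\geqslant3;\\
2+(1+\epsilon)\log_2d,&q=2.
\end{cases}$$
\end{lemma}

\begin{proof}
By (2.2), (2.5) and (3.1), $f$ is a linear combination of the falling factorials $t(t-1)\cdots(t-h+1)$, with the $h$-th coefficient of valuation at least $eh/2$. Hence $f\in\mathcal{A}$.

The first inequality holds because $f(1)-f(0)$ is the sum of the nonconstant coefficients of $f$. This difference equals $-qr^{j-1}\binom{d-1}{j-1}$ if $q\geqslant3$, and $-4K_{d-2,j-1}(\epsilon)$ if $q=2$. Now use Kummer's bound and (3.3).
\end{proof}

From here to the end of Section 3.3, $q$ is fixed, $d\geqslant6$ and $L=\log d$. Implied constants are effective and depend only on $q$. For every branch $f$ and every $c\in\Z_p$, we have
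\begin{equation}
w(f-c)=O(L),\qquad N(f-c)=O(L),\qquad N(f')=O(L).
\end{equation}
The first two bounds follow from Lemmas 3.1 and 3.2. For the third, Lemma 3.2 gives some $h\geqslant1$ with $v(f_{(h)})=O(L)$. Then $h=O(L)$ because $f\in\mathcal{A}$. So $w(f')\leqslant v(hf_{(h)})=O(L)$, and Lemma 3.1 applies to $f'$.

\subsection{Equal values along a line}

In this subsection and the next, we assume that
\begin{equation}
\text{either $q\geqslant3$ and $3\leqslant j\leqslant d$,\quad or $q=2$ and $1\leqslant j\leqslant d/2-1$.}
\end{equation}
We call a rational number \textit{small} if its numerator and denominator are at most $d^{O(1)}$ in absolute value. A nonzero small number has valuation $O(L)$.

\begin{definition}
If $q\geqslant3$, a coincidence is a pair $(x,y)\in[0,d]^2$ with $y\neq x$ and $K(x)=K(y)$. If $q=2$, a coincidence is a pair $(x,y)\in[0,d]^2$ with $y\notin\{x,d-x\}$ and $|K(x)|=|K(y)|$.
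\end{definition}

Many coincidences on one line would make $K$ almost invariant under an affine map, in the following sense.

\begin{definition}
Let $C$ be a cell and $W\geqslant0$ an integer. Let $\psi(x)=ax+b$ have small coefficients, with $a\neq0$, $v(a)\geqslant0$ and $\psi(C)\subseteq\Z_p$. We call $\psi$ a $W$-symmetry on $C$ if there is $\eta\in\{1,-1\}$ such that $K(\psi(x))\equiv\eta K(x)\pmod{p^W}$ for all $x\in C$.
\end{definition}

The next three lemmas bound $W$. The first deals with maps that can be iterated.

\begin{lemma}
Let $\psi(x)=ax+b$ be a $W$-symmetry on $C$ with $\psi(C)\subseteq C$. If $a\neq-1$ and $\psi$ is not the identity, then $W=O(L^3)$.
\end{lemma}

\begin{proof}
Choose $x_0\in C\cap[0,3]$ with $\psi(x_0)\neq x_0$. Let $x_n=\psi^{2n}(x_0)\in C$, and let $t_n$ be the parameter of $x_n$. Let $f$ be the branch of $C$, and put $g=f-f(t_0)$ and $N=N(g)\geqslant1$.

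We have $v(g(t_n))\geqslant W$ for all $n$. By (3.2), for each $n\in[0,N]$ one of the $N$ roots $\xi$ satisfies $v(t_n-\xi)\geqslant(W-w(g))/N$. Two indices $n>n'$ share a root, so
$$v(x_n-x_{n'})\geqslant v(t_n-t_{n'})\geqslant(W-w(g))/N.$$
On the other hand,
$$x_n-x_{n'}=a^{2n'}\big(1+a+\cdots+a^{2(n-n')-1}\big)\big(\psi(x_0)-x_0\big).$$
This is nonzero, since $a$ is rational and $a\notin\{0,-1\}$. Its numerator and denominator are at most $d^{O(N)}$, so its valuation is $O(NL)$. Thus $W\leqslant w(g)+O(N^2L)$, and (3.4) completes the proof.
\end{proof}

Reflections cannot be treated in this way, and we use the recurrence instead.

\begin{lemma}
Let $q\geqslant3$ and $c\in[0,2d]$. If $K(c-x)\equiv K(x)$ modulo $p^W\Z_p[x]$, then $W=O(L)$.
\end{lemma}

\begin{proof}
All congruences are modulo $p^W\Z_p[x]$. Put $\bar x=c-x$. Writing (2.3) at $\bar x$ and using the hypothesis, we get
$$\bar xK(x+1)+r(d-\bar x)K(x-1)\equiv\big(r(d-\bar x)+\bar x-qj\big)K(x).$$
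Eliminating $K(x-1)$ between this and (2.3) gives $A(x)K(x+1)\equiv B(x)K(x)$, where
$$A(x)=r^2(d-x)(d-\bar x)-x\bar x,\qquad B(x)=A(x)-qj\big(r(d-\bar x)-x\big).$$
Replace $x$ by $c-1-x$. Since $A(c-x)=A(x)$, we get $A(x+1)K(x)\equiv B(c-1-x)K(x+1)$. Therefore $R(x)K(x)\equiv0$, where
$$R(x)=A(x)A(x+1)-B(x)B(c-1-x).$$
The coefficients of $R$ are small integers. If $R\neq0$, then $W\leqslant w(R)+w(K)=O(L)$ by (3.4).

Suppose that $R=0$. Put $X=x-c/2$, $D=d-c/2$, and
$$\beta=\frac{rD-c/2}{r-1},\qquad\gamma=\frac{rD+c/2}{r+1}.$$
Then
$$A=(1-r^2)(X^2-\beta\gamma),\qquad B=(1-r^2)(X^2+jX+j\beta-\beta\gamma).$$
The substitution $x\mapsto c-1-x$ becomes $X\mapsto-1-X$. For $P(X)=X^2+sX+u$ and $Y=X^2+X$, we have
$$P(X)P(-1-X)=Y^2+(2u+s-s^2)Y+u(u+1-s).$$
Apply this to $A$ and to $B$. Comparing the coefficients of $Y$ gives $2\beta=j-1$. Comparing the constant terms then gives $j(j-2)\beta(\beta-\gamma)=0$. As $j\geqslant3$, we get $\gamma=\beta$. The definitions of $\beta$ and $\gamma$ now yield $D=\beta$ and $c=2\beta$. Hence $d=2\beta=j-1$, contrary to $j\leqslant d$.
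\end{proof}

For $q=2$, a translation by an odd number leaves its cell, so it needs its own argument too.

\begin{lemma}
Let $q=2$ and $j\geqslant2$, and let $s$ be an odd integer with $|s|\leqslant d$. If $x\mapsto x+s$ is a $W$-symmetry on $2\Z_2$, then $W=O(L)$.
\end{lemma}

\begin{proof}
Let $x$ be even. Write (2.6) at $x+s$, use the hypothesis, and subtract (2.6) at $x$. After dividing by the unit $s$, we get
\begin{equation}
(2x+s+1-2d)\Delta(x)\equiv(2x+s-1)\Delta(x-2)\pmod{2^W}.
\end{equation}
Put $n=d-2$, $g=\Delta(2)/\Delta(0)$ and $g^*=\Delta(4)/\Delta(0)$. The polynomial $\Delta=-4K_{n,j-1}$ satisfies the recurrence (2.6) with $n$ in place of $d$ and with the same $\delta$. At $x=0$ and $x=2$, this gives
\begin{equation}
g=\frac{\delta^2-n}{n(n-1)},\qquad(n-2)(n-3)(g^*-g)=(g-1)\big(2+n(n-1)g\big).
\end{equation}
So $g$ and $g^*$ are small. Also $v(\Delta(0))=O(L)$ by Lemma 3.2. Hence $W=O(L)$, unless (3.6) is an equality for both $x=2$ and $x=4$.

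Suppose that both are equalities. With $u=s+3$, they read
$$u(g-1)=(2n+2)g,\qquad(u+2-2n)(g^*-g)=(2n+2)g.$$
The first shows that $g\neq1$ and that $(u+2-2n)(g-1)=4g+2n-2$. The second then gives
$$(2g+n-1)(g^*-g)=(n+1)g(g-1).$$
Substituting (3.7) and cancelling $g-1$, we obtain
$$0=(2g+n-1)\big(2+n(n-1)g\big)-(n+1)(n-2)(n-3)g=2(n-1)(ng+1)(g+1).$$
By (3.7), either $\delta^2=1$ or $\delta^2=n(2-n)<0$. Both are impossible, since $\delta\geqslant2$ by (3.5).
\end{proof}

We now combine the three lemmas.

\begin{proposition}
Let $y=\phi(x)=ax+b$ be a line through two coincidences, with $a\neq0$ and $v(a)\geqslant0$. Let $C$ be the cell containing the first coordinate of one of them. Let $\eta\in\{1,-1\}$, with $\eta=1$ if $q\geqslant3$. Then $K(\phi(x))=\eta K(x)$ has $O(L^3)$ solutions $x\in C$.
\end{proposition}

\begin{proof}
The numbers $a$ and $b$ are small, and $\phi$ is not the identity. Since $\phi$ sends an integer of $C$ to an integer, $\phi(C)$ lies in a cell $C'$. In the parameters, $\phi$ is a map $t\mapsto at+b'$ with $b'\in\Z_p$. Let $f$ and $\tilde f$ be the branches of $C$ and $C'$, and put
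$$g(t)=\tilde f(at+b')-\eta f(t)\in\mathcal{A}.$$
By Lemma 3.1, it suffices to show that $W=O(L^3)$ for every integer $W$ with $0\leqslant W\leqslant w(g)$. For such $W$, the map $\phi$ is a $W$-symmetry on $C$.

If $q\geqslant3$, we apply Lemma 3.3 when $a\neq-1$, and Lemma 3.4 when $a=-1$.

Now let $q=2$, and put $\rho(x)=d-x$. Then $\phi\neq\rho$. By (2.4), $\rho$ is a $W$-symmetry on both cells. There are four cases.

\textit{Case 1: $j<2+4\log_2d$.} Here we count the solutions directly. Suppose that $K\circ\phi=\eta K$. The leading coefficients give $a=\pm1$. Also $\phi$ fixes the mean of the roots of $K$, which is $d/2$ by (2.4). So $\phi$ is the identity or $\rho$, a contradiction. Hence there are at most $j=O(L)$ solutions.

In the remaining cases, $j\geqslant2+4\log_2d$.

\textit{Case 2: $v(a)\geqslant1$.} Choose a power $h$ of $2$ with $1+2\log_2d<h\leqslant2+4\log_2d$, and expand in falling factorials. The coefficient of $t^l$ in $\tilde f(at+b')$ has valuation at least $2l$. So its $h$-th falling factorial coefficient has valuation at least $2h$. By (2.5), (3.3) and $v(h!)=h-1$, that of $f$ has valuation at most $h+1+2\log_2d<2h$. Therefore $w(g)<2h=O(L)$.

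\textit{Case 3: $v(a)=0$ and $d$ is odd.} Now $\rho$ exchanges the cells, so one of $\phi$ and $\rho\phi$ maps $C$ onto $C$. Call it $\psi$. It is a $W$-symmetry on $C$, and it is not the identity. If its slope is not $-1$, Lemma 3.3 applies. Otherwise $\rho\psi$ is a translation by an odd integer $s$ with $|s|\leqslant d$. This translation or its inverse is a $W$-symmetry on $2\Z_2$, and Lemma 3.5 applies.

\textit{Case 4: $v(a)=0$ and $d$ is even.} Now $\rho$ preserves each cell, and $\phi(C)=C'$. If $C'=C$, then one of $\phi$ and $\rho\phi$ has slope other than $-1$, and Lemma 3.3 applies to it. If $C'\neq C$, put $\psi=\phi^{-1}\rho\phi\rho$. This is a translation, it maps $C$ onto $C$, and it is a $W$-symmetry on $C$. If $\psi$ were the identity, then $\phi$ would commute with $\rho$ and hence fix $d/2$. Then $\phi(x)-x=(a-1)(x-d/2)\in2\Z_2$ for $x\in C$, contrary to $C'\neq C$. So Lemma 3.3 applies to $\psi$.
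\end{proof}

\subsection{The number of coincidences}

\begin{theorem}
Under the assumption {\rm(3.5)}, there are $O(d^{3/4}L^4)$ coincidences.
\end{theorem}

\begin{proof}
Fix cells $C$ and $C'$ and a sign $\eta$, with $\eta=1$ if $q\geqslant3$. Let $f$ be the branch of $C$, and let $g$ be $\eta$ times the branch of $C'$. The coincidences $(x,y)\in C\times C'$ with $K(x)=\eta K(y)$ have parameters $(s,t)\in[0,d]^2$ satisfying $f(s)=g(t)$. Exchanging $x$ and $y$ preserves coincidences. So it suffices to count the set $Z$ of those parameter pairs for which
\begin{equation}
v(f'(s))\geqslant v(g'(t)).
\end{equation}
Put $m=\lceil\frac14\log_pd\rceil$ and $l=3m+1$. Then
$$p^m\geqslant d^{1/4},\qquad p^l=O(d^{3/4}),\qquad p^{3l-m}>2d^2.$$

\textbf{Step 1.} We discard the points near a root of a derivative. Call an integer $s$ \textit{regular for $f$} if $v(s-\xi)\leqslant m-1$ for every root $\xi$ of $f'$. In that case $f'(s)\neq0$. The integers violating this condition for a given $\xi$ lie in one class modulo $p^m$, and there are none unless $v(\xi)\geqslant0$. By (3.4), only $O(Ld^{3/4})$ integers of $[0,d]$ are not regular for $f$, and likewise for $g$. Again by (3.4), each of them occurs in $O(L)$ pairs of $Z$.

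After removing $O(L^2d^{3/4})$ pairs, we may therefore assume that $s$ is regular for $f$ and $t$ is regular for $g$, for all $(s,t)\in Z$.

\textbf{Step 2.} Near a regular point, $f$ is almost linear. If $s$ is regular for $f$, then
$$f'(s+Y)=f'(s)\prod_\xi\Big(1+\frac{Y}{s-\xi}\Big)=f'(s)\sum_{h\geqslant0}\tau_hY^h,$$
where $\tau_0=1$ and $v(\tau_h)\geqslant-(m-1)h$. Integrate, and use $v(h+1)\leqslant h$. For $u\in p^l\Z_p$, we obtain
\begin{equation}
f(s+u)-f(s)=f'(s)\,u\,(1+\theta),\qquad v(\theta)\geqslant l-m>0.
\end{equation}
The same holds for $g$.

\textbf{Step 3.} The set $Z$ meets only $O(Lp^l)$ classes of $\Z^2$ modulo $p^l$. To see this, fix an integer $s_0$, and let $(s,t)\in Z$ with $s\equiv s_0\pmod{p^l}$. By (3.9) and (3.8),
$$v\big(g(t)-f(s_0)\big)=v\big(f(s)-f(s_0)\big)\geqslant v(g'(t))+l.$$
Either $t$ is a root of $g-f(s_0)$, or
$$\frac{g'(t)}{g(t)-f(s_0)}=\sum_\xi\frac1{t-\xi}$$
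has valuation at most $-l$, where $\xi$ runs over all roots of $g-f(s_0)$. In both cases some root satisfies $v(t-\xi)\geqslant l$. This root determines $t$ modulo $p^l$, and by (3.4) there are $O(L)$ choices for it.

\textbf{Step 4.} The points of $Z$ in one class modulo $p^l$ are collinear. Fix one of them, $(s,t)$, and put $\sigma=f'(s)/g'(t)$. By (3.8), $\sigma$ is a nonzero element of $\Z_p$. If $(s+u,t+u')$ is another point of $Z$ in this class, then (3.9) gives
$$u'=\sigma u(1+\theta),\qquad v(\theta)\geqslant l-m.$$
Hence $u$ and $u'$ are nonzero, $v(u'/u)\geqslant0$, and $u'\equiv\sigma u\pmod{p^{2l-m}}$. For two such points, the integer $u_1u_2'-u_2u_1'$ is therefore divisible by $p^{3l-m}$. Its absolute value is at most $2d^2$, so it is $0$.

If a class contains at least two points of $Z$, then the line through them, written in the coordinates $(x,y)$, satisfies the hypotheses of Proposition 3.1. So every class contains $O(L^3)$ points of $Z$. By Step 3, $|Z|=O(L^4p^l)=O(d^{3/4}L^4)$.
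\end{proof}

\subsection{Proofs of Theorems 2.2, 2.3 and 2.4}

\noindent\textbf{Proof of Theorem 2.2:} An integer solution of $K(x)=c$ gives a root in $\Z_p$ of $f-c$ for one of the branches $f$. We apply Lemmas 3.1 and 3.2. If $q\geqslant3$, there are at most
$$\frac2e(e+\log_pd)=2+2\log_{p^e}d\leqslant2+2\log_3d$$
such roots. If $q=2$, the two branches have at most $2+\log_2d$ and $2+2\log_2d$ of them.\qed

\begin{remark}
If $q\geqslant3$ and $p\nmid\binom{d-1}{j-1}$, then $w(K-c)\leqslant e$, and the same argument shows that no value occurs more than twice. So Conjecture 1.1 holds for these triples with no restriction on $d$ or $q$.
\end{remark}

\noindent\textbf{Proof of Theorem 2.3:} (1) We may assume $d\geqslant6$. The number $\nu(d,q,j)$ is at least $d+1$ minus the number of pairs $x\neq y$ in $[0,d]$ with $K(x)=K(y)$.

Let $q\geqslant3$. If $j=1$, there are no such pairs. If $j\geqslant3$, Theorem 3.1 bounds their number.

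Let $q=2$. Then $j$ is odd, $j<d$ and $|d-2j|\geqslant2$. So $j'=\min(j,d-j)$ satisfies (3.5), and $|K|=|K_{d,j'}|$ on $[0,d]$ by (2.4). A pair $x\neq y$ with $K(x)=K(y)$ is therefore either a coincidence for $K_{d,j'}$, or it satisfies $y=d-x$. In the latter case $K(x)=0$, because $j$ is odd. Theorem 3.1 bounds the pairs of the first kind, and Theorem 2.2 those of the second.

(2) Since $c(q)\to1$, Theorem 2.1 gives the assertion for all $d$ and all but finitely many $q$. For each remaining $q$, it follows from (1).\qed

\medskip

\noindent\textbf{Proof of Theorem 2.4:} Let $H(d,q,j)$ be connected. If $q\geqslant21$, Theorem 2.1 applies. If $(d,q,j)$ is exceptional, Proposition 2.1 applies. In all other cases $q\leqslant20$, and (1) of Theorem 2.3 gives $\nu(d,q,j)>d/2$ as soon as $d^{1/4}>2(\log d)^4\max_{q\leqslant20}C_q$.\qed

\end{document}
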